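\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Optimal sketches and codes for unlabeled graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph on $n$ vertices is observed after $k$ adjacencies have been changed
and the vertex labels have been erased. We show that almost every graph can be
recovered up to isomorphism, in polynomial time, from the observation and a
sketch of $O(k\log n)$ bits, provided that $\log n\le k\le n^{2-c}$ for a fixed
$c>0$. For every $k$ we also construct explicit, efficiently decodable codes for
this channel with redundancy $O(n\log n+k\log(n^2/k))$. Both bounds are optimal
up to constant factors.
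\end{abstract}
\maketitle

\section{Introduction}
Two labeled graphs that differ in $k$ adjacencies can be reconciled by sending
a syndrome of $O(k\log n)$ bits. If the graphs are unlabeled, a hash of that
length still suffices, but the evident decoder searches through all sets of $k$
changes. A syndrome cannot be used until the receiver has found the labels, and
a single vertex with a wrong label may contribute about $n$ errors.

The problem of reconciling unlabeled graphs efficiently was raised by
Mitzenmacher and Morgan \cite{MM}, who gave two protocols for random graphs.
The first follows the canonical labeling of \cite{BES} and relies on gaps
between the largest degrees. Its communication is nearly optimal, but $k$ is
confined to a small power of $n$. The second allows larger $k$ at the price of
an extra factor of about the average degree. For dense graphs and $k\ge n$
neither improves on sending the whole graph. Algorithms for matching noisy
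random graphs, such as \cite{DMWX,Li}, require both graphs as input. On the
coding side, Goldreich and Wigderson \cite{GW} constructed graphs that are far
from all their relabelings, and optimal covering codes of radius one for
unlabeled graphs were found in \cite{KKVZ}.

In this paper we solve the reconciliation problem for uniformly random graphs
in the range $\log n\le k\le n^{2-c}$. One message of $O(k\log n)$ bits is
enough, both parties work in polynomial time, and the changes may be chosen by
an adversary who has seen the graph, the public coins and the message
(Theorem~\ref{thm:sketch}). We then consider the coding version, in which the
sender chooses the graph and there is no side channel. Here we obtain a
deterministic construction of order-optimal redundancy for all $k$
(Theorem~\ref{thm:code}). In particular, a fraction $p$ of all adjacencies can
be corrected at rate $1-O(p\log(1/p))$, as for labeled graphs. We know of no
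earlier efficient construction with this property. The first result has
limits that should be stated: it does not reach $k=n^{2-o(1)}$, and, unlike
\cite{MM}, it does not treat sparse random graphs or an adversarially perturbed
sender.

Both results rest on a multilevel procedure that repairs an approximate
labeling. Each level halves the number of wrong labels by giving the remaining
vertices fingerprints twice as long. Such schedules are familiar from
generalized concatenation \cite{BZ} and from document exchange for strings
\cite{IMS,CJLW,Hae}. The point here is that a level costs only $O(k)$ bits. The
fingerprints of many vertices are added modulo two along an expander, and the
receiver separates them \emph{without} first correcting the changed
adjacencies. The analysis uses unique neighbors as in \cite{SS}. We also borrow
the use of a pseudorandom mask from \cite{CJLW}, naming vertices by their
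adjacency to a few anchors from \cite{BES,MM}, and the idea of cleaning a
corrupted matrix spectrally from work on robust matching \cite{Li}.

Sections~\ref{sec:not} and~\ref{sec:comp} fix the notation and collect the
known components. The multilevel procedure is described in
Section~\ref{sec:real}. It is applied to reconciliation in
Section~\ref{sec:rec} and to codes in Section~\ref{sec:codes}.

\section{Notation}\label{sec:not}
Logarithms are binary, $N=\binom n2$, and $n$ is large. A graph is identified
with its symmetric $0/1$ adjacency matrix, which has zero diagonal.

\begin{definition}
A graph $H$ is a \emph{$k$-corruption} of $G$ if there is a bijection
$\tau:V(G)\to V(H)$ such that $H(\tau x,\tau y)\ne G(x,y)$ for at most $k$
unordered pairs $\{x,y\}$. These pairs are called \emph{flips}.
\end{definition}

In the proofs we name the vertices of $H$ so that $\tau$ is the identity. The
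decoder does not know these names, and whenever it makes an arbitrary choice,
the analysis allows any outcome. A \emph{labeling} is a map $\sigma$ from
labels to vertices of $H$, not necessarily injective. The label $x$ is
\emph{wrong} if $\sigma(x)\ne x$. The number of flips at $x$ is denoted by
$e(x)$. The following remark will be used twice.

\begin{lemma}\label{lem:forest}
Let $P\subset\Omega$ be finite sets and let $f:P\to\Omega$ have no fixed point.
Then some $|P|/2$ or more of the edges $\{p,f(p)\}$, $p\in P$, form a forest.
\end{lemma}
\begin{proof}
The cycles of this multigraph are the cycles of $f$. They are disjoint and have
length at least two. Delete one edge from each.
\end{proof}

\section{Component codes and graphs}\label{sec:comp}

\subsection{Good codes and masks}
There are constants $\rho,\gamma>0$ such that for every large length $\ell$
some explicit binary code carries $\lfloor\rho\ell\rfloor$ bits and corrects
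$\gamma\ell$ errors in polynomial time \cite{Spi}. We call these \emph{good
codes}.

For every constant $C$ one can compute, in time polynomial in $v$, a list of
strings of length $\binom v2$ such that any $C\log v$ coordinates of a random
member are within statistical distance $v^{-C}$ of uniform \cite{NN}. We call
the members \emph{masks}.

\subsection{Syndromes}
The next lemma is standard. We indicate how to obtain it for every length.

\begin{lemma}\label{lem:syn}
For $1\le h\le M$ there is an $\F_2$-linear map from $\F_2^M$ to strings of
length $O(h\log(2M/h))$ such that any vector of weight at most $h$ can be
recovered from its image. Construction and recovery take time polynomial in $M$.
\end{lemma}
\begin{proof}
Use the identity if $h\ge M/100$ and a BCH code if $h\le100\sqrt M$. Otherwise
let $r$ be a power of two with $4M/h\le r<8M/h$, so that $r^2<M$. The $i$th
field of the Garcia--Stichtenoth tower over $\F_{r^2}$ has genus at most $r^i$
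and $(r-1)r^i$ rational places that lie over completely split places of the
first field \cite{GS}. Each step of the tower is elementary abelian of degree
$r$ and is totally ramified at $P_\infty$. An intermediate field of index $2^j$
in the $i$th field therefore has $(r-1)r^i/2^j$ such places and, by the Hurwitz
formula, genus at most $1+r^i/2^j$. So one of these fields has between $M$ and
$2M$ such places and genus $g\le h$. Its spaces $L(mP_\infty)$ are invariant
subspaces of those of the tower, which are computable in polynomial time
\cite{Shum}. Take the syndrome with respect to $L((2h+3g)P_\infty)$. It has
$O(h)$ symbols, and the basic algorithm of \cite{SV} recovers $h$ errors from it.
\end{proof}

\subsection{Lossless expanders}
A map $\Gamma:[v]\times[D]\to R$ is \emph{$b$-lossless} if
$|\Gamma(S\times[D])|\ge(1-10^{-4})D|S|$ whenever $|S|\le2b$. For $1\le b\le v/8$
we use two families, both with $|R|=O(bD)$.

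\emph{Explicit expanders.} For powers of two $M,T$, the construction of
\cite[Sect.~7]{CRVW} gives a bipartite graph with $MT$ left vertices, $M$ right
vertices and left degree $D=2^{O((\log\log4T)^3)}$ that expands sets of size up
to $\Omega(M/D)$ by the factor $(1-10^{-4})D$. Take $T=\Theta(v/b)$ and
$M=\Theta(bD)$, and delete the surplus left vertices.

\emph{Random expanders.} Let $D=\lceil3\cdot10^4(1+\log(v/b))\rceil$ and
$|R|=12\cdot10^4\,bD$, and choose $\Gamma$ uniformly. A given set of size
$j\le2b$ fails to expand with probability at most
$(j/4b)^{10^{-4}jD}\le(j/4v)^{3j}$. Thus $\Gamma$ is $b$-lossless with
probability $1-O(v^{-2})$.

In both cases $D=O(\sqrt{v/b})$. Hence we can fix an absolute constant
$0<\theta\le1/8$ such that $D,|R|\le v/10^6$ whenever $b\le\theta v$.

\section{Multilevel realignment}\label{sec:real}
Throughout this section $X$ is a graph on $V=[v]$, $H$ is a $K$-corruption of
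$X$ with $1\le K\le v^2/2$, and $U\subset V$ is a fixed set with $|U|\ge v/20$.

\subsection{A single level}
A level is specified by a map $\Gamma:V\times[D]\to R=\{1,\dots,|R|\}$ and an
integer $\ell$ such that $s=D\ell\le|U|$. Fix $s$ disjoint subsets
$U_{d,i}\subset U$, $(d,i)\in[D]\times[\ell]$, of size $u=\lfloor|U|/s\rfloor$.
Let $w(x,d,i)$ be the element of $U_{d,i}$ with number $\Gamma(x,d)\bmod u$.
The triples $(x,d,i)$ are the \emph{probes} of $x$. They point to a set $I(x)$
of $s$ distinct columns $w(x,d,i)$.

The \emph{check} $(r,i)$ consists of the probes $(x,d,i)$ with $\Gamma(x,d)=r$.
Its \emph{hint} is the sum modulo two of $X(x,w(x,d,i))$ over these probes. A
level thus has $|R|\ell$ hint bits. We say that $X$ is \emph{separated} if, for
every $x$, any two different rows of $X$ disagree in at least $s/3$ columns of
$I(x)$.

\medskip\noindent{\bf Decoding a level.}
The decoder holds a labeling $\sigma$. For each probe $(x,d,i)$ it takes the
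hint of its check and adds $H(\sigma x',\sigma w(x',d',i))$ for all the other
probes $(x',d',i)$ of that check. Call the result $\hat X(x,d,i)$. A vertex $y$
\emph{fits} the label $x$ if
\[
 H(y,\sigma w(x,d,i))\ne\hat X(x,d,i)
\]
for at most $s/10$ probes of $x$. The decoder finds a maximal matching between
labels and vertices that fit them, and extends it arbitrarily to a new labeling.

\medskip
Call a check \emph{dirty} if, for one of its probes $(x,d,i)$, the column
$w=w(x,d,i)$ is a wrong label or $\{x,w\}$ is a flip. An ordered pair $(x,w)$
arises from at most one probe, and a column occurs in at most
$\lceil|R|/u\rceil$ checks. So if $b_U$ labels in $U$ are wrong, the number of
dirty checks is at most
\begin{equation}\label{eq:dirty}
 2K+b_U\bigl(1+2s|R|/|U|\bigr).
\end{equation}
A probe is \emph{spoiled} if its check is dirty or contains another probe that
belongs to a wrong label. For an unspoiled probe with column $w$ we have
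$\sigma w=w$ and $\hat X(x,d,i)=X(x,w)$, whether or not $x$ itself is wrong. A
label is \emph{unreliable} if more than $s/20$ of its probes are spoiled.

\begin{lemma}\label{lem:match}
If $X$ is separated and $f$ labels are unreliable, then the new labeling has at
most $3(f+40K/s)$ wrong labels.
\end{lemma}
\begin{proof}
Call the unreliable labels, and the vertices $y$ with $e(y)>s/20$, exceptional.
There are at most $E=f+40K/s$ of them. Suppose that neither the label $x$ nor
the vertex $y$ is exceptional. Then the number of disagreements counted by the
decoder is within $s/10$ of the distance between rows $x$ and $y$ of $X$ on
$I(x)$. Thus $y$ fits $x$ if and only if $y=x$.

It follows that the matching has at most $E$ edges $(x,y)$ with $x\ne y$. If
$x$ ends up wrong and is exceptional neither as a label nor as a vertex, then
by maximality the edge $(x,x)$ meets one of those edges. This accounts for at
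most $2E$ labels, and the exceptional $x$ account for at most $E$.
\end{proof}

\begin{lemma}\label{lem:halve}
Let $b\ge1$ be an integer. Suppose that $\Gamma$ is $b$-lossless,
$|R|\le|U|/10^4$, $s\ge10^4\max(1,K/b)$, and $X$ is separated. If $\sigma$ has
at most $b$ wrong labels, then the new labeling has at most $b/2$.
\end{lemma}
\begin{proof}
Suppose that there is a set $Y$ of $\lceil b/12\rceil$ unreliable labels. Let
$S$ be the union of $Y$ and the set of wrong labels, so $|S|\le2b$. By
expansion, at most $4\cdot10^{-4}Db$ pairs $(x,d)\in S\times[D]$ share their
image under $\Gamma$ with another such pair. They carry at most
$4\cdot10^{-4}bs$ probes. The remaining spoiled probes of $Y$ lie in distinct
dirty checks, and by \eqref{eq:dirty} there are at most $5\cdot10^{-4}bs$ of
those. But $Y$ has more than $bs/240$ spoiled probes, a contradiction. Hence
$f<b/12$, and Lemma~\ref{lem:match} gives at most $3(b/12+b/250)\le b/2$ wrong
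labels.
\end{proof}

We also need a \emph{starting level}, with $D=1$, $R=V$ and $\Gamma(x,1)=x$.
It has $vs$ hint bits. Each check is a single probe, so the decoder uses
$\sigma$ only on $U$. By \eqref{eq:dirty} we have $f\le40K/s+820b_U$. For a
separated $X$, the starting level therefore returns a labeling of all of $V$
with at most
\begin{equation}\label{eq:start}
 240K/s+2460\,b_U
\end{equation}
wrong labels.

\subsection{The multilevel procedure}
Put $s_*=\lceil C_0\log v\rceil$, where $C_0$ is a large absolute constant.
Given an integer $1\le b_1\le\theta v$, let $b_{j+1}=\lfloor b_j/2\rfloor$.
There is one level for each $j$ with $b_j\ge\max(1,10^6K/v)$. It uses a
$b_j$-lossless expander of degree $D_j$, and its number of probes $s_j$ is the
least multiple of $D_j$ that is at least $\max(10^4K/b_j,s_*)$. Note that
$s_j\le|U|$ for large $v$.

The \emph{multilevel sketch} of $X$ consists of the hints of all the levels and
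the syndrome of $X$ from Lemma~\ref{lem:syn} for
$h=\min\{\binom v2,(10^6+1)K\}$.

\begin{proposition}\label{prop:multi}
Let $X$ be separated on all levels. Given the multilevel sketch, $H$, and a
labeling with at most $b_1$ wrong labels, one can recover $X$ in polynomial
time. The length of the sketch is $O(K\log(v^2/K)+b_1\log v)$ with random
expanders and $O(K\log(v^2/K)+v\log v)$ with explicit ones.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:halve}, at most $b_{j+1}$ labels are wrong after level $j$.
At the end at most $10^6K/v$ are wrong. The graph $H(\sigma x,\sigma y)$ then
differs from $X$ in at most $h$ pairs, and the syndrome corrects them.

Level $j$ has $O(b_js_j)=O(K+b_j\log v+b_jD_j)$ hint bits, and there are
$O(\log(v^2/K))$ levels. The sum $\sum_jb_jD_j$ is $O(b_1\log v)$ for random
expanders and $O(\sum_j\sqrt{vb_j})=O(v)$ for explicit ones.
\end{proof}

\begin{lemma}\label{lem:sep}
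Fix $O(\log v)$ levels, each with $s\ge s_*$. With probability $1-o(1)$, a
uniformly random $X$ is separated on all of them and has all its degrees in
$[0.45v,0.55v]$. Moreover, for every graph $X_0$ one can find in polynomial
time a mask $\mu$ such that $X=X_0+\mu$ has these properties.
\end{lemma}
\begin{proof}
Cut $V$ and every set $I(x)$ into pieces of size between $s_*$ and $2s_*$. It
is enough that any two rows disagree on a third of each piece of each $I(x)$,
and that each row has density in $[0.45,0.55]$ on each piece of $V$. These are
at most $v^5$ conditions, each involving $O(\log v)$ entries. For uniform $X$
each fails with probability at most $v^{-10}$, by the Chernoff bound and the
choice of $C_0$. For a random mask each fails with probability at most
$2v^{-10}$. So some mask works, and we can try them all.
\end{proof}

\section{Reconciliation of random graphs}\label{sec:rec}
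In this section $0<c\le1$ is fixed, $k\le n^{2-c}$, and $G$ is a uniformly
random graph on $[n]$. Constants may depend on $c$. It remains to supply the
receiver with an initial labeling.

\subsection{Locating tuples of vertices}
Let $\bar G$ be the adjacency matrix of $G$ with off-diagonal entries $\pm1$
and zero diagonal, and let $M=\bar G^2$. Put
\[
 \alpha=c/4,\qquad \Delta=n^{1/2-\alpha},\qquad t=\lceil12/\alpha\rceil+2 .
\]
A \emph{tuple} is a sequence $\mathbf x=(x_1,\dots,x_t)$ of distinct vertices.
Its \emph{fingerprint} is $F(\mathbf x)=(M(x_i,x_j))_{i<j}$, which takes
$O(\log n)$ bits. The tuple is \emph{isolated} if
$\|F(\mathbf x)-F(\mathbf y)\|_\infty>4\Delta$ for every tuple
$\mathbf y\ne\mathbf x$.

\begin{lemma}\label{lem:iso}
With probability $1-o(1)$, all but a fraction $n^{-1/2}$ of the tuples are
isolated.
\end{lemma}
\begin{proof}
Fix a set $W$ of $r\le2t$ vertices and condition on the edges inside it. Except
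with probability $n^{-\omega(1)}$, the $\binom r2$ entries of $M$ on pairs from
$W$ are at most $\sqrt n\log n$ in absolute value, and each sign pattern on $W$
occurs in at least $n/2^{r+1}$ columns outside $W$. Call this event
$\mathcal E$.

Expose the rows of $W$ one by one. The first $j-1$ rows divide the outside
columns into classes according to their sign patterns. The sums of row $j$ over
these classes are independent. If all the classes have linear size, each sum
has point probabilities $O(n^{-1/2})$. Choose $j-1$ classes with linearly
independent patterns and condition on the other sums. We see that the inner
products of row $j$ with the earlier rows take any prescribed values with
probability $O(n^{-(j-1)/2})$. Hence the probability that $\mathcal E$ holds
and all $\binom r2$ entries take prescribed values is $O(n^{-\binom r2/2})$.

Now let $\mathbf y$ differ from $\mathbf x$ in $j\ge1$ positions, and let $W$
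be their union. At least $j(t-1)/2$ pairs of positions $\{i,i'\}$ include a
changed position. At most $j/2$ of them satisfy
$\{x_i,x_{i'}\}=\{y_i,y_{i'}\}$. By Lemma~\ref{lem:forest}, the inequality
$\|F(\mathbf x)-F(\mathbf y)\|_\infty\le4\Delta$ imposes $g\ge j(t-2)/4$
constraints that form a forest on the entries of $M$. At most
$(3\sqrt n\log n)^{\binom r2-g}(9\Delta)^g$ arrays allowed by $\mathcal E$
satisfy them. So the inequality has probability at most
$n^{-\alpha g+o(1)}\le n^{-3j+o(1)}$.

There are at most $(tn)^j$ such $\mathbf y$. Summing over $j$ shows that
$\mathbf x$ is isolated with probability at least $1-1/n$. Markov's inequality
completes the proof.
\end{proof}

\begin{proposition}\label{prop:loc}
For every $\eps>0$ there is a constant $C$ with the following property. Choose
$L\ge Ck$ tuples independently and uniformly. With probability $1-o(1)$ over
$G$ and the tuples, a polynomial-time algorithm, given their fingerprints and
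\emph{any} $k$-corruption $H$ of $G$, locates all but $\eps L$ of them
correctly in $H$.
\end{proposition}
\begin{proof}
We may assume the conclusion of Lemma~\ref{lem:iso}, and that the operator norm
of $\bar G$ is at most $3\sqrt n$ \cite{FK}. Let $\tilde H$ be obtained from
$\bar H$ by truncating its eigenvalues to $[-3\sqrt n,3\sqrt n]$. This
operation commutes with relabeling. It is the projection, in the Frobenius
norm, onto a convex set that contains $\bar G$. Hence
$\|\tilde H-\bar G\|_F^2\le\|\bar H-\bar G\|_F^2\le8k$, and $M'=\tilde H^2$
satisfies
\[
 \|M'-M\|_F\le6\sqrt n\,\|\tilde H-\bar G\|_F\le\sqrt{288nk}.
\]
Define $F'$ from $M'$ as $F$ was defined from $M$. Call $\mathbf y$
\emph{noisy} if $\|F'(\mathbf y)-F(\mathbf y)\|_\infty>\Delta$. At most
$288nk/\Delta^2\le288n^{2-c/2}$ entries of $M'-M$ exceed $\Delta$ in absolute
value, so a fraction $O(n^{-c/2})$ of the tuples are noisy.

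The algorithm computes $M'$ to within $\pm1$ in each entry. Given
$F(\mathbf x)$, it searches all tuples and returns one whose computed
fingerprint is within $\Delta+1$ of $F(\mathbf x)$. Call $\mathbf x$
\emph{lost} if it is not isolated, or is noisy, or satisfies
$\|F'(\mathbf y)-F(\mathbf x)\|_\infty\le\Delta+2$ for some noisy $\mathbf y$.
If $\mathbf x$ is not lost, then $\mathbf x$ passes the test and no other tuple
does. A noisy $\mathbf y$ is this close to at most one isolated tuple.
Therefore the lost tuples form a fraction at most $n^{-c/3}$ of all tuples.

The set of lost tuples depends only on $G$ and the set of flips. For one set of
flips, more than $\eps L$ of the chosen tuples are lost with probability at
most $2^Ln^{-c\eps L/3}$. There are at most $n^{2k}$ sets of flips, and the
union bound applies when $C=12/(c\eps)$.
\end{proof}

\subsection{The protocol}
The public coins specify the tuples and the random expanders. We take $U=V$,
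$\eps=\min(\theta/10,1/40)$, and $L=\lceil C'(k+\log n)\rceil$, where
$C'\ge40$ is a large constant. The message begins with the $L$ fingerprints.
The first vertex of each tuple is called a \emph{reference}. Let $C_1$ be a
constant much larger than $C'$.

\medskip\noindent{\bf Many changes: $k\ge n/C_1$.}
Increasing $k$ by at most a constant factor, assume that $k\ge n$. The sender
adds the multilevel sketch of $X=G$ with $K=k$ and $b_1=\lfloor\theta n\rfloor$.
The receiver defines $\sigma(x)$ by a majority vote over the located tuples
whose reference is $x$.

The expected number of vertices that occur fewer than $L/2n$ times as a
reference is at most $ne^{-C'/8}$. Since $L=o(n^2)$, the bounded differences
inequality shows that this number is at most $\theta n/4$ with probability
$1-o(1)$. Any other wrong label accounts for at least $L/4n$ mislocated tuples,
so there are at most $4\eps n$ of those. Thus at most $b_1$ labels are wrong.
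By Lemma~\ref{lem:sep} and Proposition~\ref{prop:multi}, the receiver recovers
$G$.

\medskip\noindent{\bf Few changes: $k<n/C_1$.}
Now $L\le n/4$, so with probability $1-o(1)$ the set $Y$ of distinct references
has size at least $L/2$. It is independent of $G$. Hence, with probability
$1-o(1)$, any two rows of $G$ disagree on at least a third of $Y$.

Call the vertices $1,\dots,m$ \emph{anchors}, where $m=\lceil4\log n\rceil$.
The \emph{name} of any other vertex is its vector of adjacencies to the
anchors. The names are distinct with probability $1-o(1)$. Let $X$ be the graph
induced on the other $v=n-m$ vertices, numbered in the order of their names.
Conditioned on the names, $X$ is uniformly distributed. The sender adds
\begin{enumerate}
\item the adjacencies of the anchors to $Y$ and to one another;
\item the syndrome, for $h=2k$, of the indicator vector in $\F_2^{2^m}$ of the
set of names;
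\item the multilevel sketch of $X$ with $K=k$ and $b_1=2k$.
\end{enumerate}

The receiver locates each $y\in Y$ by the first tuple that starts with $y$.
The row of any vertex of $H$, read on the located references, differs from its
true row on $Y$ in at most $\eps L+k\le|Y|/10$ places. So taking the nearest
row identifies \emph{every} anchor correctly. At most $k$ of the names read
from $H$ are incorrect. Their indicator vector, counted modulo two, is within
distance $2k$ of the true one, and item (2) yields the true set of names.

To each name the receiver assigns a vertex that shows this name in $H$, if
there is one. At most $2k$ labels are then wrong. Proposition~\ref{prop:multi}
recovers $X$. Together with the names and item (1), this determines $G$ up to
isomorphism.

\subsection{Performance}
Every part of the message has length $O((k+\log n)\log n)$. None of the events
of probability $1-o(1)$ used above depends on $H$. We have proved the
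following.

\begin{theorem}\label{thm:sketch}
Fix $c>0$ and let $1\le k\le n^{2-c}$. There is a one-message public-coin
protocol with polynomial-time parties and message length $O(k\log n+\log^2n)$
that has the following property. With probability $1-o(1)$ over a uniformly
random graph $G$ and the coins, the receiver outputs a graph isomorphic to $G$
when given the message and any $k$-corruption of $G$.
\end{theorem}

The term $k\log n$ is necessary. Suppose that the message has $r$ bits, and fix
coins for which the protocol always succeeds on half of all graphs. Some
message is shared by $2^{N-1-r}$ of these graphs. Those of them that lie in one
Hamming ball of radius $k$ must be isomorphic. Counting incidences with balls
gives $2^{-1-r}\binom Nk\le n!$, so $r=\Omega(k\log n)$ once $k$ exceeds a
large multiple of $n$. Almost every graph differs from each of its nontrivial
relabelings in $\Omega(n)$ pairs \cite{GW}. So for $k$ below a small multiple
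of $n$ we may replace $n!$ by $O(1)$. The remaining values of $k$ follow by
monotonicity.

\section{Codes on unlabeled graphs}\label{sec:codes}
A set $\mathcal C$ of graphs on $[n]$ \emph{corrects $k$ changes} if no graph
is a $k$-corruption of two different members. Its \emph{redundancy} is
$N-\log|\mathcal C|$. The sketch must now travel inside the graph, where it is
itself exposed to the flips and to the loss of labels.

Increasing $k$ if necessary, assume that $k\ge n$, and put
$\Lambda=k\log(n^2/k)=\Omega(n\log n)$. We aim at redundancy $O(\Lambda)$. We
may assume that $\Lambda\le c_0n^2$ for a small constant $c_0$, since otherwise
a single codeword suffices. The constants are chosen in this order: $\eps$
small, $C_2$ large, and $c_0$ small. The constants implied by $O(\cdot)$ in
Section~\ref{sec:dec} do not depend on these three.

\subsection{Code construction}
We begin with a small matrix that is far from its rearrangements.

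\begin{lemma}\label{lem:T}
For fixed $\eps>0$ and large $m$ there is $T\in\{0,1\}^{m\times m}$ such that
\begin{enumerate}
\item[(i)] every row has at most $m/5$ ones;
\item[(ii)] any two columns differ in at least $m/10$ places;
\item[(iii)] for any maps $\psi,\varphi:[m]\to[m]$ such that $\varphi$ moves
$g\ge\eps m$ points, $T(i,j)\ne T(\psi i,\varphi j)$ for at least $mg/40$ cells
$(i,j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let the entries be independent and equal to one with probability $1/10$. Then
(i) and (ii) hold with probability $1-o(1)$. For (iii), apply
Lemma~\ref{lem:forest} to the map $(i,j)\mapsto(\psi i,\varphi j)$ on the $mg$
cells with $\varphi j\ne j$. Expose the resulting forest outward from its
roots. Each of its at least $mg/2$ edges joins unequal entries with conditional
probability at least $1/10$. So (iii) fails for given $\psi,\varphi$ with
probability at most $e^{-\eps m^2/160}$, and there are only $m^{2m}$ pairs of
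maps.
\end{proof}

Choose a multiple $m=\Theta(\log\log n)$ of $10$ and a multiple
$J=\Theta(\log n)$ of $m$, so that the good codes $E_1$ of length $m/10$ and
$E_2$ of length $J$ have more than $J$ and at least $n$ codewords,
respectively. A matrix $T$ of this size is found by exhaustive search in time
polynomial in $n$. Let $a$ be the least multiple of $J$ with
$a\ge C_2\Lambda/n$. Then $a\le n/300$ by the choice of $c_0$. Put
\[
 v=n-3a,\qquad K=41k,\qquad \eta=K/(av)\le42/C_2 .
\]

The vertex set consists of $V=[v]$ and three sets $A,B,Q$ of size $a$. Fix a
coloring $\chi^*:V\to[m]$ whose class sizes differ by at most one. Let $V_1$
consist of the vertices with the first tenth of the colors, $U$ of those with
the second tenth, and $V_2$ of the rest.

The message is a graph $X_0$ on $V$. We use a starting level with
$s=\max(\lceil10^3K/\theta v\rceil,s_*)$, followed by the multilevel procedure
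with explicit expanders and $b_1=\lfloor\theta v\rfloor$. The encoder finds a
mask for these levels by Lemma~\ref{lem:sep} and places $X=X_0+\mu$ on $V$.

The \emph{header} consists of the number of the mask, the hints of the starting
level, and the multilevel sketch of $X$. Its length is at most $C_3\Lambda$,
where $C_3$ is an absolute constant. For large $C_2$ it fits into a good code
$E_4$ of length $a\lfloor\rho|U|/2\rfloor$. Cut the resulting codeword into $a$
equal pieces $P_1,\dots,P_a$. Let $E_3$ be a good code of length $|U|$. The
remaining edges all have one end in $V$, and are defined as follows.
\begin{enumerate}
\item The set $A$ is divided into $m$ equal \emph{kinds} by a map $\kappa^*$.
The adjacency of $z\in A$ and $x\in V$ is $T(\kappa^*z,\chi^*x)$.
\item Each $z\in B\cup Q$ has an \emph{index} $j(z)$. The indices $1,\dots,J$
occur equally often in $B$, and all vertices of $Q$ have index $0$. The vertex
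$z$ is joined to all of $V_2$. Its adjacency to $x\in V_1$ is bit number
$\chi^*x$ of $E_1(j(z))$.
\item The adjacency of $z\in B$ and $x\in U$ is bit number $j(z)$ of $E_2(x)$.
\item The adjacencies of the $i$th vertex of $Q$ to $U$ form the word
$E_3(i,P_i)$.
\end{enumerate}

\subsection{Decoding}\label{sec:dec}
Let $H$ be a $k$-corruption of a codeword. Decoding takes six steps.

\medskip\noindent{\bf Step 1: groups.}
In the codeword, the degrees are at most $0.21n$ on $A$, lie in
$[0.44n,0.56n]$ on $V$, and are at least $0.78n$ on $B\cup Q$. Divide the
vertices of $H$ into three groups by the thresholds $n/3$ and $2n/3$. A
misplaced vertex has at least $n/10$ flips, so there are at most $20k/n$ of
them. Move at most that many vertices so that the groups have sizes $a$, $v$
and $2a$. At most $40k/n$ vertices are now misplaced.

In the analysis, rename the misplaced vertices among themselves so that each
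has a name from its group. This creates at most $40k$ further flips. From now
on, therefore, the decoder knows the groups $A$, $V$ and $B\cup Q$, and there
are at most $K=\eta av$ flips.

\medskip\noindent{\bf Step 2: colors.}
Define the cost of a map $\chi:V\to[m]$ to be
\[
 \sum_{z\in A}\ \min_{i\in[m]}\ |\{x\in V:H(z,x)\ne T(i,\chi x)\}| .
\]
We first find a map of cost at most $41\eta av$. A sequence
$z_1,\dots,z_m\in A$ defines a map $\chi$ that sends $x$ to the column of $T$
nearest to $(H(z_i,x))_i$. Call the sequence \emph{proper} if each $z_i$ has
kind $i$ and has at most twice the average number of flips for that kind. In
this case $\sum_ie(z_i)\le2m\eta v$. By (ii), at most $40\eta v$ vertices are
miscolored, and the cost is at most $K+40\eta av=41\eta av$.

To find a proper sequence, take a prime $q\in[a,2a]$ and embed $A$ in
$\mathbb Z_q$. The admissible choices of $z_i$ have density at least $1/4m$.
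The terms of a random arithmetic progression of length $8m^2$ are pairwise
independent, so by Chebyshev's inequality the progression misses these choices
with probability at most $1/2m$. Thus some progression contains a proper
sequence. The decoder tries all of the at most $q^2(8m^2)^m=n^{O(1)}$ sequences
contained in progressions, and keeps a map $\chi$ of least cost.

We claim that $\chi$ is nearly correct. Let $\kappa z$ attain the minimum in
the cost. Then $T(\kappa^*z,\chi^*x)\ne T(\kappa z,\chi x)$ for at most
$42\eta av$ pairs $(z,x)$. Pick at random one vertex $z'_i$ of each true kind
$i$ and one vertex $x_j$ of each true color $j$. Put $\psi i=\kappa z'_i$ and
$\varphi j=\chi x_j$. The expected number of cells with
$T(i,j)\ne T(\psi i,\varphi j)$ is at most $84\eta m^2$. By (iii), the expected
number of points moved by $\varphi$ is at most $(\eps+3360\eta)m$. This
expectation is the sum, over the true color classes, of the miscolored
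fractions. Hence $\chi$ miscolors $O(\omega v)$ vertices, where
$\omega=\eps+\eta$.

\medskip\noindent{\bf Step 3: indices.}
For $z\in B\cup Q$ and each color $j\le m/10$, take the majority of $H(z,x)$
over $x\in\chi^{-1}(j)$, and decode the resulting word with $E_1$. Let $V^j$ be
the true class of color $j$. The $j$th majority can be incorrect only if
$|\chi^{-1}(j)\triangle V^j|$, plus twice the number of flips between $z$ and
$V^j$, is at least $|V^j|\ge v/2m$. So the fraction of incorrect bits is
$O(\omega+e(z)/v)$. For small $\omega$, all but $O(K/v)=O(\eta a)$ vertices of
$B\cup Q$ obtain their correct index.

\medskip\noindent{\bf Step 4: labels on $U$.}
For each $x$ whose color under $\chi$ is in the second tenth, and each
$j\in[J]$, take the majority of $H(z,x)$ over the vertices $z$ with decoded
index $j$. Decode the resulting word with $E_2$. As in Step~3, for $x\in U$ the
fraction of incorrect bits is $O(\eta+e(x)/a)$. So at most $O(K/a)=O(\eta v)$
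vertices of $U$ are decoded incorrectly. For $y\in U$, let $\sigma(y)$ be any
vertex that was decoded to $y$, or an arbitrary vertex if there is none. A
miscolored or incorrectly decoded vertex affects at most two labels. Hence
$b_U=O(\omega v)$.

\medskip\noindent{\bf Step 5: the header.}
For each $z$ with decoded index $0$, decode $(H(z,\sigma y))_{y\in U}$ with
$E_3$. For $z\in Q$ this word has at most $b_U+e(z)$ errors. So all but
$O(\eta a)$ vertices of $Q$ return their pair $(i,P_i)$, and only $O(\eta a)$
incorrect pairs are returned. Put the pieces in their places, resolving gaps
and conflicts arbitrarily. A fraction $O(\eta)$ of the word is incorrect, and
decoding $E_4$ gives the header.

\medskip\noindent{\bf Step 6: the message.}
For small $\omega$ we have $b_U\le\theta v/10^4$. By \eqref{eq:start}, the
starting level produces a labeling of $V$ with at most $b_1$ wrong labels.
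Proposition~\ref{prop:multi} recovers $X$, and removing the mask gives $X_0$.

\subsection{Parameters}
The code carries $\binom v2\ge N-3an=N-O(\Lambda)$ bits. Conversely, the
members of any code that corrects $k$ changes are pairwise nonisomorphic, and
there are $(1+o(1))2^N/n!$ isomorphism classes \cite{HP}. The Hamming balls of
radius $k$ around the members are also disjoint. So the redundancy is both
$\Omega(n\log n)$ and $\Omega(k\log(n^2/k))$. We arrive at our second result.

\begin{theorem}\label{thm:code}
For all $n\ge2$ and $1\le k\le\binom n2$ there is a code of graphs on $n$
vertices that corrects $k$ changes followed by an arbitrary relabeling, and has
redundancy
\[
 O\bigl(n\log n+k\log(n^2/k)\bigr).
\]
Encoding and decoding are deterministic and take time polynomial in $n$, with
an exponent that does not depend on $k$. The redundancy is optimal up to an
absolute constant factor.
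\end{theorem}

\end{document}
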